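\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[A dimension-free Bernstein theorem]{A dimension-free Bernstein theorem for special Lagrangian equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We study entire solutions of the special Lagrangian equation
\begin{equation}\label{slag}
\arctan\lambda_1+\cdots+\arctan\lambda_n=\Theta,
\end{equation}
where the $\lambda_i$ are the eigenvalues of $D^2u$ and $\Theta$ is a constant. We show that such a solution is quadratic if $D^2u\geq-(1/\sqrt3+\varepsilon_0)I$, with $\varepsilon_0>0$ independent of the dimension and the phase. The best bound previously known to work in all dimensions at once was $-1/\sqrt3$.

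By Harvey and Lawson \cite{HL}, equation \eqref{slag} holds exactly when the graph $(x,Du)$ is minimal, and the graph is then area minimizing. In these terms our result reads as follows.

\begin{theorem}\label{main}
There is an absolute constant $\varepsilon_0>0$ with the following property, for every $n$. Suppose $u$ is smooth in $\R^n$, the graph $M=(x,Du)$ is minimal in $\R^n\times\R^n$, and
\[
D^2u\geq-\Big(\frac1{\sqrt3}+\varepsilon_0\Big)I.
\]
Then $M$ is a plane.
\end{theorem}

It follows from a two-sided version, which also gives regularity.

\begin{theorem}\label{two}
There is an absolute constant $\varepsilon_1>0$ with the following property, for every $n$. Suppose $u\in C^{1,1}$ solves \eqref{slag} almost everywhere in a domain $\Omega\subset\R^n$, and $|\lambda_i|\leq\sqrt3+\varepsilon_1$ for all $i$. Then $u$ is real analytic. If $\Omega=\R^n$, then $u$ is quadratic.
\end{theorem}

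Some restriction on the size of the Hessian is necessary in Theorem \ref{two}: Bhattacharya, Orriols, and Skorobogatova \cite{BOS} constructed a nonquadratic homogeneous $C^{1,1}$ solution in $\R^5$. We do not determine the optimal constants. Our proof is by contradiction and gives no numerical value for $\varepsilon_0$.

Yuan \cite{Y1} proved the Bernstein property for convex solutions, for $D^2u\geq-\varepsilon(n)I$, and for all semiconvex solutions when $n=3$. The last result extends to $n=4$ by \cite{NV}. Related results under Hessian bounds are in \cite{JX,TW}. The lower bound was later improved to $-1/\sqrt3-\varepsilon(n)$; see Warren--Yuan \cite{WY} and Li--Li--Yuan \cite{LLY}. Ding \cite{D} treated the condition $(1+\varepsilon(n))(3+\lambda_i^2)+2\lambda_i\lambda_j\geq0$. In these works $\varepsilon(n)$ is a dimensional constant, with no lower bound as $n\to\infty$. Theorem \ref{main} says that in the bound $-1/\sqrt3-\varepsilon(n)$ one can take $\inf_n\varepsilon(n)>0$. For results that depend on the phase, see \cite{Y2,OY,MS}. Regularity for $|\lambda_i|\leq\sqrt3$ is recorded in \cite{F}.

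The idea of the proof is as follows. As in \cite{Y1}, a rotation and a blow-down reduce matters to cones. The volume element is subharmonic for $|\lambda_i|\leq\sqrt3$, but no further, because of the components $u_{ijk}$ with $(\lambda_i,\lambda_j,\lambda_k)=(-\sqrt3,0,\sqrt3)$. If there were nonflat cones with bounds tending to $\sqrt3$, then $D^3u$ would concentrate on these components. It would be a product between three eigenspaces, and the symmetry of $D^4u$ would force this product to satisfy Clifford relations. An inequality of Hurwitz type forbids this. The main difficulty is that the dimensions are unbounded, so no compactness theorem is available. We replace compactness by entropy estimates for Brownian motion on the cone.

The algebra is modeled on Cartan's work on isoparametric hypersurfaces with three principal curvatures \cite{C}, and Lemma \ref{hur} is related to the solvability of Jordan nil algebras \cite{Z}. The use of Bochner's formula in Step A of Section 3 is in the spirit of Korn's inequality and of \cite{W}. The decomposition of measures by Gaussian observations in Step B is a form of Eldan's stochastic localization; see \cite{EM}.

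\medskip
\textbf{Notation.} The constants $C,c>0$ are absolute. We write $D$ for the derivative of Euclidean components, and $\nabla,\triangle$ for the operators of $M$. For a tensor $k$, $|k|$ is the Euclidean norm of its entries, and $\|k\|$ is the largest operator norm of the matrices obtained by splitting its indices into two groups. If $k*k'$ contracts one index of two $3$-tensors and $X$ is a $4$-tensor, the Cauchy--Schwarz inequality gives
\begin{equation}\label{norms}
|k*k'|\leq\|k\|\,|k'|,\qquad \|k*k'\|\leq\|k\|\,\|k'\|,\qquad |\langle X,k*k'\rangle|\leq\|X\|\,|k|\,|k'|.
\end{equation}
The Gaussian measure with mean $m$ and covariance $\Sigma$ is $\gamma_{m,\Sigma}$, and $H(\cdot\,|\,\cdot)$ is relative entropy.

\section{Preliminary computations}

In this section and the next, $u$ is a \emph{conical solution}. This means that $u\in C^{1,1}(\R^n)$ is homogeneous of degree two, $\|D^2u\|\leq2$, and there is a subspace $\Gamma$ of codimension at least three such that $D^2u$ is invariant under translations along $\Gamma$ and $M=(x,Du)$ is smooth and minimal over $\R^n\setminus\Gamma$. Put
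\[
z=(x,y),\quad S=D^2u,\quad T=D^3u,\quad g=I+S^2,\quad a=g^{-1},\quad b=\tfrac12\log\det g.
\]
Then $\triangle=a^{ij}\partial_{ij}$ and $\triangle z=0$. Let $\mu$ be the probability measure on $M$ proportional to $e^{-|z|^2/2}dv_g$, and let
\[
N=\int|T|^2\,d\mu .
\]

Let $z_r=(x_r,y_r)$ be Brownian motion on $M$, with generator $\frac12\triangle$ and initial law $\mu$. It is a martingale and avoids $\Gamma$. We write $S_r=S(z_r)$, and so on. Since $M$ is a cone, $e^{-s/2}z_{e^s-1}$ is a stationary $\mu$-reversible diffusion; call its semigroup $P_s$. Hence the law of $S_r$ does not depend on $r$, $\E|T_r|^2=N/(1+r)$, and by the spectral theorem
\begin{equation}\label{V}
V(r):=\E|S_r-S_0|^2=2\int\langle S,S-P_{\log(1+r)}S\rangle\,d\mu\leq rN.
\end{equation}

With $d=\operatorname{dist}(x,\Gamma)$ we have $T=O(d^{-1})$ and $D^4u=O(d^{-2})$. At positive times, the heat flows $q$ used below have two-sided Gaussian bounds \cite{A}, and so $\nabla\log q=O((1+d^{-1})(1+|x|^2))$ by the local gradient estimate of \cite{SZ}. These qualitative bounds justify our integrations by parts, by cutting off near $\Gamma$ and near infinity. Their constants enter no estimate.

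For tangent fields set $Q(X,Y)=\nabla_iX^j\nabla_jY^i+\operatorname{Ric}(X,Y)$.

\begin{lemma}\label{comp}
At a point where $S$ is diagonal, put $h_{ijk}^2=a^{ii}a^{jj}a^{kk}u_{ijk}^2$. Then
\begin{align}
\triangle b&=\tfrac13\sum(3+\lambda_i\lambda_j+\lambda_j\lambda_k+\lambda_k\lambda_i)h_{ijk}^2,\label{c1}\\
\tfrac12\triangle|S|^2&=\sum\big[\lambda_k(1+\lambda_k^2)(\lambda_i+\lambda_j)+(1+\lambda_i^2)(1+\lambda_j^2)\big]h_{ijk}^2,\label{c2}\\
\textstyle\sum_kQ(\partial_k,\partial_k)&=\sum(\lambda_i\lambda_j-1)(1+\lambda_k^2)h_{ijk}^2.\label{c3}
\end{align}
The trace norm of $\triangle S$ is at most $4|T|^2$, and $Q(\nabla x^l,Y)=\dv(\nabla_Y\nabla x^l)$.
\end{lemma}

\begin{proof}
Formula \eqref{c1} is \cite[Lemma 2.1]{Y1}. Differentiating $a^{ij}u_{ijk}=0$ gives
\[
\triangle u_{kl}=\sum_{i,j}a^{ii}a^{jj}(\lambda_i+\lambda_j)u_{ijk}u_{ijl},
\]
whence \eqref{c2} and the trace norm bound. The Christoffel symbols are $a^{jj}\lambda_ju_{ijk}$, and the Gauss equation gives $\operatorname{Ric}(\partial_k,\partial_k)=-(1+\lambda_k^2)\sum_{i,j}h_{ijk}^2$. This proves \eqref{c3}. The last identity follows from $\triangle x^l=0$ by commuting derivatives.
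\end{proof}

For a density $p$, let $\dv_pX=\dv X+\langle X,\nabla\log p\rangle$, applied column by column when $X$ is a matrix.

\begin{lemma}\label{div}
On $M$ or on $\R^n$, let $p$ be a probability density, smooth and positive off $\Gamma$ and with a Gaussian upper bound. Write $\nabla\log p=\Xi-G(z-z')$, where $z'$ is a point and $G$ is a constant matrix. Let $X\in H^1(p)$ be a matrix field with tangent columns and $\|X\|\leq\Lambda$. Then
\[
\int|\dv_pX|^2p\leq2\int\big(|DX|^2+\|G\|\,|X|^2+4\Lambda^2|\Xi|^2\big)p .
\]
\end{lemma}

\begin{proof}
By scaling and approximation, let $\Lambda=\frac12$ and let $X$ be smooth with compact support off $\Gamma$. Denote its columns by $X^\alpha$. In Bochner's formula
\[
\int|\dv_pX|^2p=\int\sum_\alpha\big(Q(X^\alpha,X^\alpha)-\nabla^2\log p(X^\alpha,X^\alpha)\big)p
\]
we integrate the term containing $D\Xi$ by parts and get
\begin{equation}\label{boch}
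\int|\dv_pX|^2p=\int\Big(\sum_\alpha Q(X^\alpha,X^\alpha)+\langle GX,X\rangle+\langle\Xi,\dv_p(XX^{\top})\rangle\Big)p .
\end{equation}
Since $\operatorname{Ric}\leq0$, the first term is at most $|DX|^2$. Put $X_0=X$ and $X_{j+1}=X_jX_j^\top$. These fields have tangent columns, and $\|X_j\|\leq\frac12$, $|X_j|\leq|X|$, $|DX_j|\leq|DX|$. So the $L^2(p)$ norms of the $\dv_pX_j$ have a finite supremum $m$. Applying \eqref{boch} to every $X_j$ gives
\[
m^2\leq\int\big(|DX|^2+\|G\|\,|X|^2\big)p+m\Big(\int|\Xi|^2p\Big)^{1/2},
\]
and the lemma follows.
\end{proof}

Next we estimate entropy production. Fix $t,\tau\geq0$. Let $\omega$ be a random variable which, given $z_t$, is independent of the motion after time $t$. Suppose $\omega$ determines a point $z'=(x',y')\in\R^{2n}$ and a matrix $S'$ having the same law as $S_0$. Define $g',a',b'$ from $S'$. Let $q_r\,dv_g$ be the law of $z_{t+r}$ given $\omega$, which we also regard as a measure in $x$. With $Z=z-z'$, $\xi=x-x'$, and all functions evaluated at $z_{t+r}$, set
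\begin{gather*}
\Xi=\nabla\log q_r+\frac{Z}{\tau+r},\qquad J(r)=\E|\Xi|^2,\qquad W(r)=\E|S-S'|^2,\\
H(r)=\E\,H(q_r\,|\,\gamma_{x',(\tau+r)a'}),\qquad \Psi(r)=\E\big(\langle g'\xi,\xi\rangle-|Z|^2\big).
\end{gather*}

\begin{lemma}\label{ent}
If $\tau>0$ and each $q_0$ has a Gaussian upper bound, then
\[
\int_0^rJ\leq2H(0)+\frac{|\Psi(0)|}{\tau}+\frac{C}{\tau+r}\int_0^rW .
\]
If $t=\tau=0$, $\omega=z'=z_0$, and $S'=S_0$, the same holds without the first two terms on the right.
\end{lemma}

\begin{proof}
First fix $\omega$, take all expectations conditionally, and put $\sigma=\tau+r$. The Lebesgue density of $x$ is $q_re^b$, so
\[
\mathcal E:=-2\E\log q_r-\frac{\E|Z|^2}{\sigma}-n\log(2\pi\sigma)=\frac{\Psi}{\sigma}-2H+2\E(b-b').
\]
Minimality gives $\frac d{dr}\E|Z|^2=n$ and $\E\langle\nabla\log q_r,Z\rangle=-n$. Therefore
\[
\frac{d\mathcal E}{dr}=\E|\nabla\log q_r|^2-\frac{2n}{\sigma}+\frac{\E|Z|^2}{\sigma^2}=J.
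\]
In the second case $\mathcal E(0+)=0$, because the rescaled heat kernel tends to the Gaussian of the tangent plane, with uniform Gaussian bounds.

Now integrate in $r$ and average over $\omega$. We have $\E(b-b')=0$ and $H\geq0$. Also $d\Psi/dr=\E(\tr(g'a)-n)$ and
\[
\tr(g'a)-n=\log\det(g'a)+O(|S-S'|^2)=2(b'-b)+O(|S-S'|^2).
\]
Thus $|d\Psi/dr|\leq CW$, and the lemma follows.
\end{proof}

Let $\nu_r$ be the law of $x_r$ given $z_0$, and put $\varphi_r=D\log(\nu_r/\gamma_{x_0,ra_0})$. In the second case of Lemma \ref{ent} we have $W=V$, so $\int_0^rJ\leq CrN$. The fields $X^k=(g-g_0)_{kl}\nabla x^l=\partial_k-(g_0)_{kl}\nabla x^l$ satisfy
\[
\dv_{q_r}X=\varphi_r-g_0\Xi^x,\qquad \|X\|\leq C,\qquad |X|\leq C|S-S_0|,\qquad|DX|\leq C|T|,
\]
where $\Xi^x$ is the $x$-component of $\Xi$. Lemma \ref{div} and \eqref{V} give $\E|\varphi_r|^2\leq C(N+J(r))$. Hence
\begin{equation}\label{fish}
\int_0^r\E|\varphi_s|^2\,ds\leq CrN\qquad\text{for all }r>0.
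\end{equation}
From now on we fix $t\in[\frac12,1]$ such that $\E|\varphi_t|^2\leq CN$, and write $\nu=\nu_t$, $\varphi=\varphi_t$, $\gamma=\gamma_{x_0,ta_0}$. Functions of $(z_0,x)$ are evaluated at $x=x_t$ unless otherwise stated.

For $0<s\leq1$, put $\sigma^2=1-e^{-2s}$ and
\[
F_s(x)=\int S\big(x_0+e^{-s}(x-x_0)+\sigma(ta_0)^{1/2}\zeta\big)\,d\gamma_{0,I}(\zeta).
\]
This is the Hessian of a smooth function of $x$, and $\|F_s\|\leq2$.

\begin{lemma}\label{smooth}
We have $\|DF_s\|\leq C/\sqrt s$ and
\[
\E|F_s-S|^2\leq CsN,\qquad \E|DF_s|^2\leq CN,\qquad \E|D^2F_s|^2\leq CN/s.
\]
\end{lemma}

\begin{proof}
The first bound is Bessel's inequality in $\zeta$, applied to $Se$ for a unit vector $e$.

For the others, make an affine change of variables, of bounded distortion, so that $\gamma$ is standard. Let $v=Du-S_0x$ and let $A$ be its Jacobian in the new variables. Then $\|A\|\leq C$ and $\E(|A|^2+|DA|^2)\leq CN$. By Lemma \ref{div}, applied to the rows of $A$, also $\E|\dv_\nu A|^2\leq CN$.

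Consider the stationary $\nu$-reversible diffusion
\[
dw=\sqrt2\,dB+(\varphi(w)-w)\,ds,
\]
where $B$ is a Euclidean Brownian motion. It neither explodes nor meets $\Gamma$, since the constant $1$ is a limit of cutoff functions whose energies tend to zero \cite{FOT}. By It\^o's formula,
\[
v(w_s)-v(w_0)=\sqrt2\int_0^sA(w_r)\,dB_r+\int_0^s\dv_\nu A(w_r)\,dr .
\]
Reversibility gives $\E|A(w_r)-A(w_0)|^2\leq CrN$. Put $\sigma\zeta=\sqrt2\int_0^se^{r-s}dB_r$, so that $\zeta$ is a standard Gaussian independent of $w_0$. Then
\[
w_s-e^{-s}w_0-\sigma\zeta=\int_0^se^{r-s}\varphi(w_r)\,dr .
\]
Since $v$ is Lipschitz, these facts yield
\[
\E\big|v(e^{-s}w_0+\sigma\zeta)-v(w_0)-\sigma A(w_0)\zeta\big|^2\leq Cs^2N .
\]
Up to bounded factors, the Hermite coefficients of this function of $\zeta$ of orders one, two, and three are $\sigma(F_s-S)$, $\sigma^2DF_s$, and $\sigma^3D^2F_s$. Bessel's inequality finishes the proof.
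\end{proof}

The next lemma says that $T$ cannot be spread thinly over many directions.

\begin{lemma}\label{thin}
Let $k$ be a random $3$-tensor with $\|k\|\leq\delta\leq1$ and $\E|k|^2\leq4N$. For every $R\geq1$,
\[
|\E\langle T_t,k\rangle|\leq\big(CR^{-1/2}+C_R\sqrt\delta\big)N,
\]
where $C_R$ depends only on $R$.
\end{lemma}

\begin{proof}
After conditioning on $z_t$, rescaling, and symmetrizing, we may replace $t$ by $0$ and assume that $k=k(z_0)$ is symmetric. Put
\[
m(r)=\E\langle T_r,k\rangle,\qquad \bar m(r)=\frac1r\int_0^rm,\qquad B=k\cdot g_0(x-x_0).
\]
Here $B$ is a symmetric matrix, affine in $x$, with $\E|B_r|^2\leq CrN$. Integration by parts against $\nu_r$ gives
\[
\Big|m(r)-\frac1r\E\langle S_r-S_0,B_r\rangle\Big|=\big|\E\langle S_r-S_0,k\cdot\varphi_r\rangle\big|\leq\delta\big(rN\,\E|\varphi_r|^2\big)^{1/2}.
\]
For $\eta>0$ let $B'=\eta\sin(B/\eta)$. Duhamel's formula for $e^{\sqrt{-1}B/\eta}$ gives
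\[
\|B'\|\leq\eta,\qquad|DB'-DB|\leq C\delta|B|/\eta,\qquad|\triangle B'|\leq C\delta|k|/\eta .
\]
By It\^o's formula, $\E|B_r'-B_r|^2\leq C\delta^2r^2N/\eta^2$ and
\begin{align*}
\frac d{dr}\E\langle S_r-S_0,B'_r\rangle
&=\E\Big(a^{ij}\langle\partial_iS,\partial_jB'\rangle+\tfrac12\langle\triangle S,B'\rangle+\tfrac12\langle S-S_0,\triangle B'\rangle\Big)\\
&=m(r)+O\big(\delta\sqrt r+\delta\sqrt r/\eta+\eta\big)N.
\end{align*}
We used $|k\cdot g_0(a-a_0)|\leq C\delta|S-S_0|$ and the trace norm bound on $\triangle S$. For a given $r\leq R$, take $\eta=\delta^{1/2}r^{1/4}$ and integrate over $[0,r]$. We obtain
\[
r|\bar m'(r)|=|m(r)-\bar m(r)|\leq C_R\,\delta^{1/2}r^{1/4}N+\delta\big(rN\,\E|\varphi_r|^2\big)^{1/2}.
\]
Divide by $r$ and integrate, using \eqref{fish} on dyadic intervals. This gives $|\bar m(R)-m(0)|\leq C_R\sqrt\delta N$. Finally $|m(r)|\leq2N/\sqrt{1+r}$, so $|\bar m(R)|\leq4N/\sqrt R$.
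\end{proof}

The last lemma is algebraic. Let $\kappa\in E_1\otimes E_2\otimes E_3$, where the $E_\alpha$ are Euclidean spaces. Put
\[
K^{12}(\kappa)_{ii'jj'}=\sum_l\big(\kappa_{ijl}\kappa_{i'j'l}+\kappa_{ij'l}\kappa_{i'jl}\big),\qquad(\rho^1)_{ii'}=\sum_{j,l}\kappa_{ijl}\kappa_{i'jl},
\]
and define $K^{13},K^{23},\rho^2,\rho^3$ by symmetry. We write $\kappa_l$ for the matrix $(\kappa_{ijl})_{i,j}$.

\begin{lemma}\label{hur}
If $\dim E_\alpha\leq d$ for each $\alpha$, then
\[
|\kappa|^6\leq9\,d^{5/2}\,\|\kappa\|^4\max_{\alpha<\beta}|K^{\alpha\beta}(\kappa)| .
\]
\end{lemma}

\begin{proof}
Let $c_{ij}=\sum_l\kappa_{ijl}\kappa_l$, and consider the $8$-tensor
\[
R=\big(c_{i_1j_1}c_{i_2j_2}^\top c_{i_3j_3}\big)_{i_0j_0}
\]
and the permutations of its indices
\[
\pi_1=(i_0i_1),\quad\pi_2=(j_0j_3),\quad\pi_3=(i_1i_2)(j_1j_2),\quad\pi_4=(i_2i_3)(j_2j_3).
\]
The tensors $R+\pi_mR$ are obtained from $K^{12},K^{12},K^{13},K^{23}$, respectively, by attaching four copies of $\kappa$, each along one index. So $|R+\pi_mR|\leq\|\kappa\|^4\max|K^{\alpha\beta}|$. Now
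\[
(i_1i_2)=\pi_1\pi_3\pi_1\pi_3\pi_1,\qquad (j_0j_2)=\pi_4\pi_2\pi_4,\qquad(j_0j_1)=\pi_3(j_0j_2)\pi_3,
\]
and $(j_1j_2)=(j_0j_2)(j_0j_1)(j_0j_2)$. Thus the identity $\pi_3(i_1i_2)(j_1j_2)$ is a word of odd length $17$ in the $\pi_m$. It follows that $2|R|\leq17\|\kappa\|^4\max|K^{\alpha\beta}|$.

For a lower bound, diagonalize $\rho^3$, with eigenvalues $\rho_l$. The $\kappa_l$ are then orthogonal, with $|\kappa_l|^2=\rho_l$. Choose bases of $E_1$ and $E_2$ diagonalizing $A=\sum\rho_l\kappa_l\kappa_l^\top$ and $B=\sum\rho_l\kappa_l^\top\kappa_l$. With $w_{ij}=\sum_l\rho_l\kappa_{ijl}^2$, their eigenvalues are $A_i=\sum_jw_{ij}$ and $B_j=\sum_iw_{ij}$, and
\[
|R|^2=\sum_{l,m,p}\rho_l\rho_m\rho_p|\kappa_l\kappa_m^\top\kappa_p|^2=\sum_{i,j}w_{ij}A_iB_j .
\]
Since $\sum w_{ij}/A_i\leq d$ and $\sum w_{ij}/B_j\leq d$, H\"older's inequality gives $(\sum w_{ij})^3\leq d^2|R|^2$. Also $\sum w_{ij}=\sum\rho_l^2\geq|\kappa|^4/d$. Hence $|\kappa|^{12}\leq d^5|R|^2$.
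\end{proof}

\section{Flatness of cones}

\begin{proposition}\label{cone}
There is an absolute constant $\varepsilon_1\in(0,2-\sqrt3)$ such that every conical solution with $\|D^2u\|\leq\sqrt3+\varepsilon_1$ is quadratic.
\end{proposition}

\begin{proof}
Otherwise there is a sequence of conical solutions, in arbitrary dimensions, with $N>0$ and $\limsup\,\sup\|S\|\leq\sqrt3$. We suppress the index of the sequence. All limits, including those in the symbol $o(N)$, are taken along a fixed free ultrafilter.

\medskip
\textit{Step A. Concentration on one triple.}
Consider the measures
\[
\frac1N\int\sum h_{ijk}^2\,\delta_{(\lambda_i,\lambda_j,\lambda_k)}\,d\mu .
\]
Their limit is a symmetric measure on $[-\sqrt3,\sqrt3]^3$ of positive mass. By homogeneity, \eqref{c1} and \eqref{c2} have zero integral against $\mu$. The identity
\[
2\sqrt3\,(3+\lambda_1\lambda_2+\lambda_2\lambda_3+\lambda_3\lambda_1)=\prod(\sqrt3+\lambda_i)+\prod(\sqrt3-\lambda_i)
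\]
shows that the limit is carried by the permutations of triples $(-\sqrt3,\lambda,\sqrt3)$. On such a triple, the coefficient in \eqref{c2}, summed cyclically, is $8\lambda^2$. So the limit is carried by the six permutations of
\[
(\ell_1,\ell_2,\ell_3)=(-\sqrt3,0,\sqrt3).
\]
At these points the coefficient in \eqref{c3} is $-4$. Thus $\int\sum Q(\partial_k,\partial_k)\,d\mu\leq-cN$.

We deduce that
\begin{equation}\label{korn}
V(r)\geq crN\qquad\text{for }0<r\leq1.
\end{equation}
Let $s=\log(1+r)$ and $\bar g=P_sg$. By the spectral theorem,
\[
\int\big(|g-\bar g|^2+s|\nabla\bar g|^2\big)d\mu\leq C\,\E|g_r-g_0|^2\leq CV(r).
\]
Apply \eqref{boch}, with the measure $\mu$, $G=I$, and $\Xi=0$, to the fields $X^k=\partial_k-\bar g_{kl}\nabla x^l=(g-\bar g)_{kl}\nabla x^l$. This gives $\int\sum Q(X^k,X^k)\,d\mu\geq-CV(r)$. By Lemma \ref{comp}, up to an error $O(|\nabla\bar g|\,|T|+|\nabla\bar g|^2)$, the integrand is
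\[
\sum_kQ(\partial_k,\partial_k)-2\bar g_{kl}\dv(\nabla_{\partial_k}\nabla x^l)+(\bar g^2)_{lm}\dv(\nabla_{\nabla x^m}\nabla x^l).
\]
The fields under the divergences are $O(|T|)$. They are orthogonal to $z$, because $\nabla x^l$ is constant along rays. So the Gaussian weight contributes nothing when we integrate by parts, and
\[
cN\leq CV(r)/s+C\big(NV(r)/s\big)^{1/2}.
\]
This proves \eqref{korn}.

\medskip
\textit{Step B. The Hessian is not close to fields of small energy.}
We claim that no sequence $F$ of finite convex combinations of the $F_s$ satisfies
\begin{equation}\label{small}
\E\big(|F-S|^2+|DF|^2\big)=o(N).
\end{equation}
Suppose one does. We will enlarge $\omega=z_0$ three times, and then contradict \eqref{korn}.

Let $f$ be a vector valued Lipschitz function of $x$, depending on $\omega$, with $\E|Df|^2\leq\beta N$. Adjoin to $\omega$ the observation $f(x)+\sqrt\beta\,\zeta$, where $\zeta$ is an independent standard Gaussian. The logarithmic gradient, relative to $\gamma$, of the conditional law of $x$ changes by $Df^\top\zeta/\sqrt\beta$. So its mean square increases by at most $N$ and remains at most $CN$. By the Gaussian logarithmic Sobolev inequality \cite{G}, the mean entropy of the new conditional law relative to $\gamma$ is at most $CN$. This also bounds the mutual information between $x$ and the observation, given the old $\omega$. In a Gaussian channel with noise variance $\beta$, the mean conditional variance is at most $2\beta$ times the mutual information \cite{GSV}. Hence the mean conditional variance of $f$ is now at most $C\beta N$.

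Do this first with $f=F$ and a suitable $\beta\to0$. Then adjoin a conditionally independent copy $S'$ of $S$. It has the law of $S_0$, and $\E|S-S'|^2=o(N)$. Do it a second time with $f=Du-S'x$, and let $\bar f$ be the conditional mean of $f$. Then
\[
e:=y-S'x-\bar f\qquad\text{satisfies}\qquad\E|e|^2=o(N).
\]
The conditional law of $x$ is now $\psi\gamma$, with $\E|D\log\psi|^2\leq CN$.

For $\tau\leq\frac1{20}$, the measure $\gamma$ is the mixture of the $\gamma_{m,\tau a'}$ over $m$ distributed as $\gamma_{x_0,ta_0-\tau a'}$. This splits $\psi\gamma$ into probability measures $q$ proportional to $\psi\gamma_{m,\tau a'}$. Adjoining $m$ is our third enlargement. Put
\[
\bar\varphi=\int D\log\psi\,dq,\qquad L(\tau)=\E\langle a'\bar\varphi,\bar\varphi\rangle\leq CN.
\]
The splittings refine one another as $\tau$ decreases, so $L$ is nonincreasing in $\tau$. The barycenter of $q$ is $x'=m+\tau a'\bar\varphi$. De Bruijn's identity, that is, the entropy dissipation formula for the Euclidean heat flow, gives $\E H(q|\gamma_{m,\tau a'})=\frac12\int_0^\tau L$. Therefore
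\[
\E H(q|\gamma_{x',\tau a'})=\frac12\int_0^\tau\big(L(\sigma)-L(\tau)\big)\,d\sigma .
\]
Fix a small $\eta>0$. Among the numbers $\tau=\eta^j/20$ with $0\leq j\leq1/\eta$, there is one with $L(\eta\tau)-L(\tau)\leq C\eta N$. For this $\tau$ the last display is at most $C\eta\tau N$.

We apply Lemma \ref{ent} with this $\omega$ and with $z'=(x',S'x'+\bar f)$. Thus $H(0)\leq C\eta\tau N$, and $e=\Lambda Z$ for $\Lambda=(-S',I)$. We have $\Psi(0)=-2\E\langle e,S'\xi\rangle-\E|e|^2$, and integration by parts in $x$ gives
\[
\E\langle e,S'\xi\rangle=\tau\,\E\Big(\big\langle e,S'a'(D\log\psi-\bar\varphi)\big\rangle+\tr\big(a'S'(S-S')\big)\Big).
\]
The trace is $b-b'+O(|S-S'|^2)$, and $\E(b-b')=0$. So $\Psi(0)=o(N)$. By \eqref{V}, $W(r)\leq CrN+o(N)$. With $r_0=\sqrt\eta\,\tau$, Lemma \ref{ent} gives $\int_0^{r_0}J\leq C\eta\tau N$. Choose $r\in[r_0/2,r_0]$ with $J(r)\leq C\sqrt\eta\,N$.

The function $e$ is harmonic on $M$, and $|\nabla e|$ is comparable to $|S-S'|$. Hence $\E|e|^2\leq Cr^2N$ at time $t+r$. Integrating by parts against $q_r$ on $M$, we get
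\[
cW(r)\leq\E|\nabla e|^2=-\E\langle e,\Lambda\Xi\rangle+\frac{\E|e|^2}{\tau+r}\leq C\eta^{1/4}rN.
\]
Thus $V(r/(1+t))=\E|S_{t+r}-S_t|^2\leq C\eta^{1/4}rN+o(N)$. As $r$ is bounded below in terms of $\eta$, this contradicts \eqref{korn} when $\eta$ is small.

\medskip
\textit{Step C. A nonzero limit of the third derivatives.}
For sequences of tensor fields $k(z_0,x)$, put
\[
(k,k')=\lim\frac{\E\langle k,k'\rangle}{N},\qquad[k]=(k,k)^{1/2}.
\]
The $3$-tensors with $[k]<\infty$, modulo those with $[k]=0$, form a Hilbert space. Call a sequence \emph{bounded} if $[k]<\infty$ and $\|k\|$ is uniformly bounded. Call it \emph{tame} if also $k\in H^1(\nu)$ and $[Dk]<\infty$. By Lemma \ref{div}, the divergence of a tame field in any index satisfies
\begin{equation}\label{tame}
[\dv_\nu k]\leq C\big([Dk]+[k]+\sup\|k\|\big).
\end{equation}
The Markov semigroup of the form $\int|Df|^2d\nu$ turns a bounded $k$ into tame fields $k^{(s)}$, $s>0$, with
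\begin{equation}\label{reg}
\sup\|k^{(s)}\|\leq\sup\|k\|,\qquad[k^{(s)}]\leq[k],\qquad|(k-k^{(s)},k')|\leq\sqrt s\,[k]\,[Dk'] .
\end{equation}

Let $\mathcal H$ be the closure of the tame $3$-tensors, and let $\bar T$ be the orthogonal projection of $T$ onto $\mathcal H$. By Lemma \ref{smooth}, the $DF_s$ are tame and $[DF_s]\leq C$. For tame $k$,
\[
(DF_s-T,k)=-(F_s-S,\dv_\nu k)\to0\qquad\text{as }s\to0.
\]
So $DF_s\to\bar T$ weakly. By Mazur's lemma there are finite convex combinations $F^j$ of the $F_s$ such that
\[
[F^j-S]\to0,\qquad[k^j-\bar T]\to0,\qquad\text{where }k^j=DF^j.
\]
In particular $\bar T$ has a symmetric representative, which we fix. Moreover $\bar T\neq0$, since otherwise a diagonal choice among the $F^j$ would satisfy \eqref{small}.

Given a polynomial $\phi$ in three variables and a symmetric matrix $F$, let $\phi(F)k$ be the tensor obtained by letting the three variables act as $F$ on the three indices of $k$. The action of $S$ on one index is self-adjoint and preserves tameness, so it commutes with the projection onto $\mathcal H$. By Step A, $\phi(S)\bar T=0$ whenever $\phi$ vanishes at the permutations of $(\ell_1,\ell_2,\ell_3)$. For tame $k$, the action of $F^j-S$ on one index gives a tensor of norm at most $[F^j-S]\sup\|k\|$. By density,
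\begin{equation}\label{conv}
[\phi(F^j)k^j-\phi(S)\bar T]\to0\qquad\text{for every }\phi .
\end{equation}

Let $\hat S$ be obtained from $S$ by rounding each eigenvalue to the nearest $\ell_\alpha$, and let $E_1,E_2,E_3$ be the eigenspaces of $\hat S$. Let $\kappa$ be the component of $\bar T$ in $E_1\otimes E_2\otimes E_3$, and let $\hat T$ be the sum of its six transposes. By the concentration just proved,
\begin{equation}\label{round}
[\phi(S)\bar T-\phi(\hat S)\hat T]=0\qquad\text{for every }\phi .
\end{equation}
In particular $[\kappa]>0$.

\medskip
\textit{Step D. The Clifford relations.}
We claim that for $\alpha<\beta$,
\begin{equation}\label{cliff}
(X,K^{\alpha\beta}(\kappa))=0\qquad\text{for every bounded }X\in E_\alpha\otimes E_\alpha\otimes E_\beta\otimes E_\beta .
\end{equation}
Let $p_\alpha$ be the quadratic polynomials with $p_\alpha(\ell_\beta)=\delta_{\alpha\beta}$. For a smooth Hessian $F$, put $k=DF$, $\Pi^\alpha=p_\alpha(F)$, and
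\begin{gather*}
A^\alpha_{ii'r}=\Pi^\alpha_{ip}\Pi^\alpha_{i'q}k_{pqr},\\
\mathcal K_{ii'mm'}=\Pi^\beta_{mr}\Pi^\beta_{m's}\,\partial_sA^\alpha_{ii'r}-\Pi^\alpha_{ip}\Pi^\alpha_{i'q}\,\partial_qA^\beta_{mm'p}.
\end{gather*}
The terms containing $Dk$ cancel, since $Dk$ is symmetric. So $\mathcal K=\mathcal K(F,k)$ is a fixed finite sum of terms $(\phi(F)k)*(\phi'(F)k)$, and this expression makes sense for any symmetric $F$ and $k$.

Take $F=F^j$. By \eqref{conv}, $[A^\alpha]$ and $[A^\beta]$ tend to zero as $j\to\infty$. Let $X$ be any tame $4$-tensor. Applying $\Pi^\alpha$ or $\Pi^\beta$ to two of its indices gives tame fields, with bounds independent of $j$. Integration by parts and \eqref{tame} give $(X,\mathcal K(F^j,k^j))\to0$. By \eqref{norms} and \eqref{conv},
\[
(X,\mathcal K(S,\bar T))=0 .
\]
This extends to all bounded $X$. Indeed, $\mathcal K(S,k^j)$ is tame, so by \eqref{reg} its pairing with $X-X^{(s)}$ tends to zero as $s\to0$. Also, by \eqref{norms}, it approximates $\mathcal K(S,\bar T)$ uniformly against all fields with $\sup\|\cdot\|\leq\sup\|X\|$.

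By \eqref{round} we may now replace $\mathcal K(S,\bar T)$ by $\mathcal K(\hat S,\hat T)$. Let $\alpha'$ be the third index. The derivative of $p_\alpha$ at $\hat S$ multiplies the block $E_\alpha\otimes E_{\alpha'}$ by $1/(\ell_\alpha-\ell_{\alpha'})$, and similarly for $p_\beta$. Hence the component of $\mathcal K(\hat S,\hat T)$ in $E_\alpha\otimes E_\alpha\otimes E_\beta\otimes E_\beta$ is
\[
\Big(\frac1{\ell_\alpha-\ell_{\alpha'}}-\frac1{\ell_\beta-\ell_{\alpha'}}\Big)K^{\alpha\beta}(\kappa).
\]
The factor is nonzero, and \eqref{cliff} follows.

\medskip
\textit{Step E. The contradiction.}
Use eigenbases of $\rho^1,\rho^2,\rho^3$, and denote the respective eigenvalues by $\rho_i,\rho_j,\rho_l$. On $[0,\infty]^3$ consider the limit measure
\[
\pi=\lim\frac1N\,\E\sum\kappa_{ijl}^2\,\delta_{(\rho_i,\rho_j,\rho_l)},
\]
whose mass is $[\kappa]^2>0$.

All coordinates are finite $\pi$-almost everywhere. Indeed, the spectral projection $P$ of $\rho^\alpha$ onto $[R,\infty)$ has rank at most $|\kappa|^2/R$. So for every tame $k$,
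\[
[P\kappa]\leq[\bar T-k]+R^{-1/2}[\kappa]\sup\|k\|,
\]
and we let $R\to\infty$ and then $k\to\bar T$.

The origin has no mass either. Let $k$ be the part of $\kappa$ on which all three eigenvalues are less than $\delta^2$. Then $\|k\|\leq\delta$, and by \eqref{reg}
\[
[k]^2=(\bar T,k)=\lim_{s\to0}(\bar T,k^{(s)})=\lim_{s\to0}(T,k^{(s)}).
\]
By Lemma \ref{thin} this tends to zero with $\delta$.

Next we show that $\pi$ lies on the diagonal. Let $0\leq\chi\leq1$ be continuous, equal to $1$ on $[0,1/\delta]$ and to $0$ on $[2/\delta,\infty]$. The tensors
\[
k_{ijl}=\frac{\sqrt{\rho_l}\,\chi(\rho_j)\chi(\rho_l)}{\delta+\rho_i}\,\kappa_{ijl},\qquad X_{ii'jj'}=\sum_mk_{ijm}k_{i'j'm}
\]
are bounded. Using $\langle k_l,\kappa_l\rangle^2\geq2\sqrt{\rho_l}\,\langle k_l,\kappa_l\rangle-\rho_l$ and $\sum\rho_l=|\kappa|^2$, we find
\begin{align*}
\langle X,K^{12}(\kappa)\rangle&=\sum_{l,m}\Big(\langle k_m,\kappa_l\rangle^2+\tr\big((k_m^\top\kappa_l)^2\big)\Big)\\
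&\geq\sum_l\langle k_l,\kappa_l\rangle^2-\sum\rho_ik_{ijl}^2
\geq\sum\kappa_{ijl}^2\Big(\frac{\rho_l\,\chi(\rho_j)\chi(\rho_l)}{\delta+\rho_i}-1\Big).
\end{align*}
Apply \eqref{cliff} and let $\delta\to0$. We get $\int(r_3/r_1-1)\,d\pi\leq0$, with the convention $0/0=0$, and the same holds for every ordered pair of coordinates. As the origin has no mass, all coordinates are positive almost everywhere. Adding the inequalities for $r_\alpha/r_\beta$ and $r_\beta/r_\alpha$ then gives $r_1=r_2=r_3$ almost everywhere.

Choose $0<\theta<\theta'<\infty$ such that $\pi([\theta,\theta']^3)>0$ and $\pi$ has no atom at either end of the diagonal segment. Let $E'_\alpha$ be the spectral subspace of $\rho^\alpha$ for $[\theta,\theta']$, and let $\kappa'$ be the component of $\kappa$ in $E_1'\otimes E_2'\otimes E_3'$. Then
\[
[\kappa']>0,\qquad\|\kappa'\|^2\leq\theta',\qquad d:=\max_\alpha\dim E'_\alpha\leq|\kappa|^2/\theta .
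\]
Since $\pi$ is diagonal, restricting only two indices of $\kappa$ in this way gives a tensor that differs from $\kappa'$ by one with $[\,\cdot\,]=0$. So \eqref{cliff}, with $X=K^{\alpha\beta}(\kappa')$, gives $[K^{\alpha\beta}(\kappa')]=0$. By Lemma \ref{hur} and H\"older's inequality,
\[
\E|\kappa'|^2\leq C\,(\E\,d)^{5/6}\Big(\theta'^4\sum_{\alpha<\beta}\E|K^{\alpha\beta}(\kappa')|^2\Big)^{1/6}=o(N).
\]
This contradicts $[\kappa']>0$.
\end{proof}

\section{Proof of theorems}

\begin{proof}[Proof of Theorem \ref{two}]
We follow the blow-down argument of \cite{Y1}, with $\varepsilon_1$ from Proposition \ref{cone}. The graph $M$ is calibrated. By compactness and the monotonicity formula \cite{S}, each tangent cone of $M$, at a point or (if $\Omega=\R^n$) at infinity, is a calibrated gradient graph of multiplicity one. Its potential is homogeneous of degree two and has the same Hessian bound.

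Suppose such a cone is not flat. If it is singular at a point outside its subspace of translation invariance, pass to a tangent cone at that point. The new cone has a larger invariance subspace, and it is not flat by Allard's theorem \cite[Theorem 24.2]{S}. After finitely many steps we reach a nonflat cone which is smooth off its invariance subspace. That subspace has codimension at least three in the cone, because a minimal cone of dimension one or two which is a Lipschitz graph is flat. So the potential is a nonquadratic conical solution, contrary to Proposition \ref{cone}.

Hence all tangent cones are planes. By Allard's theorem $u$ is smooth, and so it is analytic. If $\Omega=\R^n$, the density of $M$ at infinity is one, and the monotonicity formula shows that $M$ is a plane.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Define $\alpha>0$ and $\varepsilon_0>0$ by
\[
\tan\Big(\frac\pi3+\alpha\Big)=\sqrt3+\varepsilon_1,\qquad\tan\Big(\frac\pi6+2\alpha\Big)=\frac1{\sqrt3}+\varepsilon_0 .
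\]
As in \cite{Y1}, rotate the coordinates, here by the angle $\beta=\pi/6-\alpha$:
\[
\bar x=x\cos\beta+y\sin\beta,\qquad\bar y=-x\sin\beta+y\cos\beta .
\]
On $M$ we have
\[
D\bar x=\cos\beta\,I+\sin\beta\,D^2u\geq\frac{\cos(\pi/3+\alpha)}{\cos(\pi/6+2\alpha)}\,I .
\]
So $x\mapsto\bar x$ is a diffeomorphism of $\R^n$, and $M$ is an entire minimal graph $(\bar x,D\bar u)$. The eigenvalues of $D^2\bar u$ are $\tan(\arctan\lambda_i-\beta)$, and
\[
-\frac\pi3-\alpha\leq\arctan\lambda_i-\beta<\frac\pi3+\alpha .
\]
By Theorem \ref{two}, $M$ is a plane.
\end{proof}

\end{document}
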